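# Aldous' spectral gap phenomenon and cutoff for open free fermions with dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattice fermions with a quadratic Hamiltonian, number-conserving quadratic noise, and particle reservoirs. The dynamics does not preserve Gaussian states, but its two-point function solves a closed equation. We prove that the spectral gap of this equation always equals the Liouvillian gap on even observables. This is an Aldous-type identity, valid for every geometry and every driving.

For dephasing noise we also control the trace distance to stationarity. At equilibrium it is bounded from both sides, with dimension-free constants, in terms of one statistic of the two-point equation. For the boundary-driven XX chain with dephasing, we prove cutoff at an explicit time, out of equilibrium.

The proofs use a hidden model of random contractions, whose higher moments are dominated by nonnegative quadratic functions.

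## 1. Introduction, models and main results

Free fermions with dephasing and boundary driving are a standard model of diffusive quantum transport. The main examples are the XX chain with dephasing [Z10] and the open quantum symmetric exclusion process [BJ]. Their correlation functions obey a closed hierarchy [Z10, Zu, BZ]. In particular, the two-point function of $n$ modes solves a linear equation of size $n^2$, while the generator, or Liouvillian, has size exponential in $n$.

Relaxation times are usually computed from the smaller equation. Its gap is an upper bound on the Liouvillian gap [ZB], and for the driven chain it has been analyzed by Bethe ansatz [A]. The reverse inequality is known without quadratic noise [P]. With noise, the evidence for the driven chain is numerical [Z15], and we know of no proof that higher correlations cannot relax more slowly. This is the analogue of Aldous' question for the interchange process, answered in [CLR].

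A finer question concerns the mixing time. Quantum cutoff was introduced in [KRW] and studied in [V] for fermionic models without dephasing. For the classical exclusion process with reservoirs, cutoff was characterized at equilibrium by Salez [S], and proved on the driven segment by Tran [T]; see also [SS] for non-equilibrium spectra and mixing bounds. We know of no corresponding theorem with both coherent hopping and dephasing.

We settle the first question for all number-conserving noises, and the second for the driven chain and for all equilibrium networks with dephasing. The starting point is the mechanism by which Caputo, Quattropani and Sau [CQS] reduced the gap of stochastic exchange models to degree two.

### 1.1. Quadratic Lindbladians: setting and first main result

Let $a_1,\dots,a_n$ be fermionic annihilation operators and $V=\mathbb C^n$. For $f\in V$ and an $n\times n$ matrix $A$, set
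$$a^*(f)=\sum_xf_xa_x^*,\qquad a(f)=a^*(f)^*,\qquad \hat A=\sum_{x,y}A_{xy}a_x^*a_y .$$
Throughout, **observables and states are even**, that is, they commute with the parity $(-1)^{\hat I}$. We write $\mathfrak A$ for the even algebra, and $\|\cdot\|,\|\cdot\|_2,\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms.

Fix Hermitian matrices $h,m_j$ and vectors $u_i,v_i\in V$, finitely many. With $\mathcal D_LX=L^*XL-\frac12\{L^*L,X\}$, the generator on $\mathfrak A$ is
$$\mathcal LX=i[\hat h,X]-\frac12\sum_j[\hat m_j,[\hat m_j,X]]+\sum_i\mathcal D_{a(u_i)}X+\sum_i\mathcal D_{a^*(v_i)}X. \tag{1.1}$$
The injection and total damping matrices are
$$\Gamma^+=\sum_iv_iv_i^*,\qquad \Gamma=\Gamma^++\sum_iu_iu_i^* .$$

Let $\rho_t$ be the state at time $t$. Its two-point function, defined by $\operatorname{Tr}(\rho_t\hat A)=\operatorname{tr}(\bar M_tA)$, solves
$$\frac{d}{dt}\bar M=\mathcal K\bar M+\Gamma^+,\qquad \mathcal KM=-i[h,M]-\frac12\{\Gamma,M\}-\frac12\sum_j[m_j,[m_j,M]]. \tag{1.2}$$
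Let $\lambda$ be the smallest real part of an eigenvalue of $-\mathcal K$. Define $\operatorname{gap}(\mathcal L)$ in the same way from $-\mathcal L$, after removing one copy of the eigenvalue $0$.

**Theorem 1.1 (Gap identity).** *For every generator (1.1),*
$$\operatorname{gap}(\mathcal L)=\lambda .$$
*Moreover, $-\lambda$ is an eigenvalue of $\mathcal K$ with a positive semidefinite eigenvector, and the stationary state is unique if and only if $\lambda>0$.*

**Remark 1.2.** Number conservation of the noise cannot be dropped. Take $n=2$, use all six Majorana bilinears as jump operators, and add losses at rate $\varepsilon$. The two-point equation is still closed. At $\varepsilon=0$ every bilinear decays at rate $8$, while the parity is conserved. By continuity, the identity fails for small $\varepsilon>0$.

### 1.2. Mixing on arbitrary networks

Assume $\lambda>0$, let $\rho_\infty$ be the stationary state, and set
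$$d(t)=\max_{\rho_0}\tfrac12\|\rho_t-\rho_\infty\|_1,\qquad t_{\rm mix}(\varepsilon)=\inf\{t:d(t)\le\varepsilon\}.$$
The maximum includes all entangled even initial states. We compare $d(t)$ with
$$\bar G_t=e^{t\mathcal K}I,\qquad r(t)=\|\bar G_t\|_2 .$$
We call the noise *dephasing* if every $m_j$ has rank one.

**Theorem 1.3 (Dimension-free mixing bounds).**

*(a) For dephasing noise, $d(t)\ge r(t)^2/(16+r(t)^2)$.*

*(b) If $p_*\Gamma\le\Gamma^+\le(1-p_*)\Gamma$ with $0<p_*\le\frac12$, then $d(t)\le\operatorname{tr}\bar G_t/p_*$.*

*(c) For dephasing noise and $\Gamma^+=p\Gamma$ with $0<p<1$, one has $d(t)\le r(t)/p_*$, where $p_*=\min(p,1-p)$.*

Case (c) is equilibrium: all reservoirs have density $p$. Let
$$t_\star=\inf\{t:r(t)\le1\},\qquad t_{\rm life}=\inf\{t:\|\bar G_t\|\le1/e\}.$$

**Corollary 1.4 (Cutoff criterion).** *In case (c), $|t_{\rm mix}(\varepsilon)-t_\star|\le C(\varepsilon,p)\,t_{\rm life}$ for all $\varepsilon\in(0,1)$. In particular, at fixed $p$, every sequence of networks with $t_{\rm life}=o(t_\star)$ has cutoff at $t_\star$.*

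### 1.3. The boundary-driven XX chain

Let $P_x=e_xe_x^*$. Fix $\gamma,\kappa_L,\kappa_R>0$ and densities $p_L,p_R\in(0,1)$, and take
$$h=\sum_{x<n}(e_xe_{x+1}^*+e_{x+1}e_x^*),\qquad m_x=\sqrt\gamma\,P_x\quad(1\le x\le n),$$
$$\Gamma=\kappa_LP_1+\kappa_RP_n,\qquad \Gamma^+=p_L\kappa_LP_1+p_R\kappa_RP_n .$$
Under the Jordan–Wigner map, this is the even sector of the spin chain of [Z10].

**Theorem 1.5 (Cutoff out of equilibrium).** *For every $\varepsilon\in(0,1)$, as $n\to\infty$,*
$$\operatorname{gap}(\mathcal L)\sim\frac{2\pi^2}{\gamma n^2},\qquad t_{\rm mix}(\varepsilon)\sim\frac{\gamma}{4\pi^2}\,n^2\log n .$$

The diffusive scaling of the two-point gap $\lambda$ is known from the Bethe ansatz [A]; we give an independent proof.

### 1.4. Hidden models, proof strategy, and further remarks

#### 1.4.1. Domination by degree two

In [CQS], which builds on [KQS], the polynomial eigenvalue problem is transferred to a hidden model driven by products of random stochastic matrices. A maximum principle bounds every higher-degree eigenfunction by a quadratic one, and Perron–Frobenius theory on the cone of nonnegative quadratic forms identifies the rate.

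Here the hidden model is a random contraction $W_t$ of $V$. Correlations of order $k$ evolve by moments of order $k$ of $W_t$, and the bound $\|W_t\|\le1$ replaces the maximum principle. The dominating quadratic object is $W_tW_t^*$. Because the noise conserves particle number, its mean evolves by $\mathcal K$, which is itself a block of the Liouvillian. This turns the domination into an identity.

#### 1.4.2. From the gap to mixing

Three further ingredients give the mixing results.

1. An operator-valued negative dependence inequality (Proposition 3.1), modeled on Liggett's inequality for exclusion [L].
2. An overlap bound valid for all even states (Lemma 4.1). We combine it with a two-replica argument of the kind used in [S].
3. For the driven chain, a quadratic test matrix in the spirit of [CQS], together with a delocalization estimate for $W_t$ (Lemmas 5.1 and 5.2).

#### 1.4.3. Open problems

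We do not know whether Theorem 1.3(c) extends to non-equilibrium driving on every network. Also, for $\Gamma=0$ both sides of Theorem 1.1 vanish, so it says nothing about the gap at fixed particle number.

### Organization of the paper

Section 2 constructs the hidden model and proves Theorem 1.1. Sections 3 and 4 prove the lower and upper bounds of Theorem 1.3. Section 5 treats the chain.

## 2. The hidden model and the gap identity

We first write the semigroup as an average of Gaussian channels, and then read off its spectrum.

### 2.1. Gaussian maps

For $k+l$ even, let $\mathfrak A_{k,l}\cong\operatorname{Hom}(\Lambda^lV,\Lambda^kV)$ be the span of the monomials
$$a^*(f_1)\cdots a^*(f_k)\,a(g_l)\cdots a(g_1).$$
Then $\mathfrak A=\bigoplus\mathfrak A_{k,l}$. For matrices $B$ and $Y$, define two linear maps on $\mathfrak A$.

- $\Lambda(B)$ replaces every $f_i,g_j$ by $Bf_i,Bg_j$.
- $\Delta_Y$ sums over $(i,j)$ the monomial with $a^*(f_i)$ and $a(g_j)$ deleted, multiplied by $(-1)^{i+j}\langle g_j,Yf_i\rangle$.

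The maps $\Delta_Y$ commute with each other, and $\Delta_Y\Lambda(W^*)=\Lambda(W^*)\Delta_{WYW^*}$.

For Hermitian $Y$, let $\Phi_{W,Y}$ be the map on densities dual to $\Lambda(W^*)e^{\Delta_Y}$. It preserves trace and Hermiticity, and
$$\Phi_{W',Y'}\Phi_{W,Y}=\Phi_{W'W,\;W'YW'^*+Y'}. \tag{2.1}$$
We use the following standard fact [E, DFP]:
$$0\le Y\le I-WW^*\quad\Longrightarrow\quad\Phi_{W,Y}\text{ is completely positive}. \tag{2.2}$$
Such a channel contracts the trace norm of Hermitian operators.

For $0\le M\le I$, the map $\Phi_{0,M}$ sends every state to the Gaussian state $\omega_M$ with two-point function $M$. Hence $\Phi_{W,Y}\omega_M=\omega_{WMW^*+Y}$. Note that $\omega_{I/2}=2^{-n}\mathrm{Id}$.

### 2.2. The hidden model

For independent Brownian motions $B_j$, solve the Stratonovich equation
$$dW_t=\Big(-ih-\frac12\Gamma\Big)W_t\,dt-i\sum_jm_jW_t\circ dB_j,\qquad W_0=I.$$
Put $W_{s,t}=W_tW_s^{-1}$ and
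$$G_t=W_tW_t^*,\qquad Y_t=\int_0^tW_{s,t}\Gamma^+W_{s,t}^*\,ds .$$
Differentiating in $t$ shows that
$$I-G_t=\int_0^tW_{s,t}\Gamma W_{s,t}^*\,ds. \tag{2.3}$$
Thus $\|W_t\|\le1$ and $0\le Y_t\le I-G_t$. By Itô's formula, $e^{t\mathcal K}M=\mathbf E[W_tMW_t^*]$. In particular, $e^{t\mathcal K}$ preserves the positive semidefinite cone, and $\bar G_t=\mathbf EG_t$.

**Proposition 2.1.** *For every initial state, $\rho_t=\mathbf E\,\Phi_{W_t,Y_t}\rho_0$.*

*Proof.* Write $d\Lambda(B)=\frac d{ds}\Lambda(e^{sB})|_{s=0}$. For Hermitian $A$ one has $i[\hat A,\cdot\,]=d\Lambda(iA)$. We claim that, on $\mathfrak A$,
$$\mathcal D_{a(u)}=d\Lambda(-\tfrac12uu^*),\qquad \mathcal D_{a^*(v)}=d\Lambda(-\tfrac12vv^*)+\Delta_{vv^*}.$$

By scaling and a change of basis, take $u=v=e_1$. The algebra $\mathfrak A$ is spanned by products $bZ$, where $b\in\{1,a_1,a_1^*,a_1^*a_1\}$ and $Z$ is a monomial in the other modes with the same parity as $b$. The map $\mathcal D_{a_1}$ replaces these four values of $b$ by
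$$0,\qquad-\tfrac12a_1,\qquad-\tfrac12a_1^*,\qquad-a_1^*a_1 .$$
The map $\mathcal D_{a_1^*}$ does the same, except that the last value is $1-a_1^*a_1$. This proves the claim. Therefore
$$\mathcal L=d\Lambda\big(ih-\tfrac12\Gamma\big)+\Delta_{\Gamma^+}+\frac12\sum_jd\Lambda(im_j)^2. \tag{2.4}$$

By (2.1), the process $\Psi_t=\Lambda(W_t^*)e^{\Delta_{Y_t}}$ solves
$$d\Psi_t=\Psi_t\Big[\big(d\Lambda(ih-\tfrac12\Gamma)+\Delta_{\Gamma^+}\big)dt+\sum_jd\Lambda(im_j)\circ dB_j\Big].$$
Passing to Itô form and comparing with (2.4) gives $\mathbf E\Psi_t=e^{t\mathcal L}$. ∎

### 2.3. Proof of Theorem 1.1

The term $\Delta_{\Gamma^+}$ in (2.4) lowers $(k,l)$ to $(k-1,l-1)$, and the other terms preserve $(k,l)$. So $\mathcal L$ is block triangular, as is well known [Zu, BZ]. Its diagonal blocks satisfy
$$e^{t\mathcal L_{k,l}}=\mathbf E\,\Lambda(W_t^*)|_{\mathfrak A_{k,l}}.$$
Here $\mathcal L_{0,0}=0$, and $\mathcal L_{1,1}$ is the Hilbert–Schmidt adjoint $\mathcal K^*$. This gives $\operatorname{gap}(\mathcal L)\le\lambda$.

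Every block other than $(0,0)$ has $k+l\ge2$. Since $\|W_t\|\le1$, with the Hilbert–Schmidt norm on $\operatorname{Hom}(\Lambda^lV,\Lambda^kV)$ we get
$$\|e^{t\mathcal L_{k,l}}\|\le\mathbf E\|W_t\|^{k+l}\le\mathbf E\|W_t\|^2\le\operatorname{tr}e^{t\mathcal K}I .$$
By Gelfand's formula, every eigenvalue of $\mathcal L_{k,l}$ has real part at most $-\lambda$. Hence $\operatorname{gap}(\mathcal L)=\lambda$.

If a finite-dimensional semigroup preserves a proper cone, the spectral bound of its generator is an eigenvalue with an eigenvector in the cone [SV]. Applied to $e^{t\mathcal K}$, this gives the second claim.

Finally, $e^{t\mathcal L}$ is bounded, so its eigenvalue $0$ is semisimple. By the above, it is simple exactly when $\lambda>0$. The Cesàro limit of the dual semigroup is a positive projection onto the stationary densities, so these are spanned by states. The last claim follows. ∎

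## 3. Negative dependence and the lower bound

In this section the noise is dephasing. For a deterministic $M_0\ge0$, let $M_t=W_tM_0W_t^*+Y_t$. Its mean $\bar M_t$ solves (1.2).

**Proposition 3.1 (Negative dependence).** *For all $k$ and $t$, as operators on $\Lambda^kV$,*
$$\mathbf E\,\Lambda^kM_t\le\Lambda^k\bar M_t,\qquad \mathbf E\,\Lambda^kG_t\le\Lambda^k\bar G_t .$$

*Proof.* The second inequality is the first with $M_0=I$, $\Gamma^+=0$ and the same $\Gamma$.

The process $M_t$ is a diffusion with drift $\mathcal KM+\Gamma^+$ and noise coefficients $D_j(M)=-i[m_j,M]$. Let
$$F_s(M)=\mathbf E\,\Lambda^k(W_sMW_s^*+Y_s),$$
a polynomial in $M$. In its backward equation, the drift cancels against (1.2), leaving
$$\frac d{ds}F_{t-s}(\bar M_s)=-\frac12\sum_j\nabla^2F_{t-s}(\bar M_s)\big[D_j(\bar M_s),D_j(\bar M_s)\big]. \tag{3.1}$$

Write $m_j=\pm ee^*$ and $w=\bar M_se$. Then
$$D_j(\bar M_s)=\pm\tfrac12\big[(e+iw)(e+iw)^*-(e-iw)(e-iw)^*\big].$$
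This is a difference of two positive semidefinite matrices of rank at most one, and it remains so after conjugation by $W_{t-s}$.

For vectors $z_i$ and real $\alpha_i$, the Cauchy–Binet formula reads
$$\Lambda^k\Big(\sum_i\alpha_iz_iz_i^*\Big)=\sum_{|S|=k}\Big(\prod_{i\in S}\alpha_i\Big)z_Sz_S^*,\qquad z_S=\bigwedge_{i\in S}z_i .$$
So, for $N\ge0$, the coefficient of $\varepsilon^2$ in $\Lambda^k(N+\varepsilon zz^*-\varepsilon z'z'^*)$ is negative semidefinite. Hence the right side of (3.1) is positive semidefinite. Integrating over $[0,t]$ proves the claim. ∎

*Proof of Theorem 1.3(a).* Let $A\ge0$. Wick's rule gives
$$\operatorname{Tr}(\omega_M\hat A^2)=\operatorname{tr}(A^2M)+2\operatorname{tr}(\Lambda^2A\,\Lambda^2M),$$
and $2\operatorname{tr}(\Lambda^2A\,\Lambda^2M)=(\operatorname{tr}AM)^2-\operatorname{tr}(AMAM)$.

Starting from $\omega_{M_0}$, the state at time $t$ is $\mathbf E\,\omega_{M_t}$. By Proposition 3.1, the variance of $\hat A$ in this state is at most
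$$\operatorname{tr}(A^2\bar M_t)-\operatorname{tr}(A\bar M_tA\bar M_t)\le\|A\|_2^2 .$$
Letting $t\to\infty$, the same bound holds in $\rho_\infty$.

Now take $A=\bar G_t$ and $r=r(t)$. The means of $\hat A$ at time $t$ for $M_0=I$ and $M_0=0$ differ by $r^2$. So one of them differs from the stationary mean by some $\delta\ge r^2/2$.

Let $\mu,\nu$ be the two corresponding laws of a measurement of $\hat A$, and let $m$ be the midpoint of their means. By Cauchy–Schwarz,
$$\delta^2=\Big(\int(x-m)\,d(\mu-\nu)\Big)^2\le\Big(2r^2+\frac{\delta^2}2\Big)\cdot2\|\mu-\nu\|_{\rm TV}.$$
Thus $d(t)\ge\delta^2/(4r^2+\delta^2)\ge r^2/(16+r^2)$. ∎

## 4. Upper bounds on the trace distance

We first bound maps fixing the maximally mixed state, and then factor the hidden channel through such maps.

### 4.1. An overlap inequality

For any matrix $B$, not necessarily a contraction, set $\Theta_B=\Phi_{B,(I-BB^*)/2}$. By (2.1), $\Theta_B\Theta_{B'}=\Theta_{BB'}$. For unitary $B$, the map $\Theta_B$ is a unitary conjugation.

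Introduce the Majorana operators $\chi_{2x-1}=a_x+a_x^*$ and $\chi_{2x}=i(a_x^*-a_x)$. Write $\chi_S$ for their ordered product over $S\subseteq\{1,\dots,2n\}$.

If $B=\operatorname{diag}(b_x)\ge0$, the dual of $\Theta_B$ acts mode by mode. It multiplies $a_x$ and $a_x^*$ by $b_x$, and $a_x^*a_x-\frac12$ by $b_x^2$. Hence this dual is self-adjoint, and for even $|S|$,
$$\Theta_B\chi_S=z_S\chi_S,\qquad z_S=\prod_{i\in S}z_i,\quad z_i=b_{\lceil i/2\rceil}.$$
By the singular value decomposition, the Hilbert–Schmidt adjoint of $\Theta_B$ is $\Theta_{B^*}$ for every $B$.

**Lemma 4.1.** *For all even states $\rho,\rho'$ and every matrix $Z$,*
$$2^n|\operatorname{Tr}(\rho\,\Theta_Z\rho')|\le\det(I+Z^*Z).$$

*Proof.* Unitary conjugations $\Theta_U$ preserve even states, so we may take $Z$ diagonal and nonnegative. The left side is then at most
$$\sum_Sz_S\,|\operatorname{Tr}\rho\chi_S|\,|\operatorname{Tr}\rho'\chi_S| .$$
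By Cauchy–Schwarz, it suffices to treat $\rho=\rho'$.

Only even $|S|$ contribute. For these, $\chi_S^*=i^{|S|}\chi_S$, so $|\operatorname{Tr}\rho\chi_S|^2=i^{|S|}(\operatorname{Tr}\rho\chi_S)^2$. In the ordinary tensor product of two Fock spaces, therefore,
$$\sum_Sz_S|\operatorname{Tr}\rho\chi_S|^2=\operatorname{Tr}\Big[(\rho\otimes\rho)\prod_{j=1}^{2n}\big(1+iz_j\,\chi_j\otimes\chi_j\big)\Big].$$
Each $\chi_j\otimes\chi_j$ is a Hermitian involution. So the product has norm at most $\prod_j(1+z_j^2)^{1/2}=\det(I+Z^*Z)$. ∎

Let $B$ be a bounded random matrix and $B'$ an independent copy. Since $\|X\|_1^2\le2^n\|X\|_2^2$ on Fock space, Lemma 4.1 with $Z=B^*B'$ gives
$$\|\mathbf E\Theta_B\rho-\omega_{I/2}\|_1^2\le\mathbf E\det(I+BB^*B'B'^*)-1. \tag{4.1}$$
We also use the elementary bound
$$\min\big\{2,\sqrt{e^{x^2}-1}\big\}\le2x,\qquad x\ge0. \tag{4.2}$$

### 4.2. Arbitrary driving

**Proposition 4.2.** *Under the assumption of Theorem 1.3(b), $d(t)\le\mathbf E\|G_t\|_2/p_*$.*

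*Proof.* Fix a realization $(W,Y,G)$ at time $t$. By (2.3),
$$p_*(I-G)\le Y\le(1-p_*)(I-G).$$
Hence $Y'=Y-p_*I+G/2$ satisfies $0\le Y'\le(1-2p_*)I$. By (2.1),
$$\Phi_{W,Y}=\Phi_{\sqrt{2p_*}\,I,\,Y'}\;\Theta_{W/\sqrt{2p_*}},$$
and the first factor is a channel by (2.2).

Apply (4.1) to the deterministic matrix $B=W/\sqrt{2p_*}$, and use $\det(I+X)\le e^{\operatorname{tr}X}$ for $X\ge0$. With $x=\|G\|_2/(2p_*)$, we obtain
$$\|\Phi_{W,Y}(\rho-\omega_{I/2})\|_1\le\sqrt{e^{x^2}-1}.$$
The left side is also at most $2$, since $\Phi_{W,Y}$ is a channel. By (4.2), it is at most $\|G\|_2/p_*$. Apply this to $\rho=\rho_0$ and to $\rho=\rho_\infty$, and average over the noise. ∎

### 4.3. Proof of Theorem 1.3(b),(c) and Corollary 1.4

Part (b) follows from Proposition 4.2, because $\|G_t\|_2\le\operatorname{tr}G_t$.

In case (c), $Y_t=p(I-G_t)$. By (2.1),
$$\Phi_{W_t,Y_t}=\Phi_{\sqrt{2p_*}\,I,\,(p-p_*)I}\;\;\Theta_{W_t/\sqrt{p_*}}\;\;\Phi_{I/\sqrt2,\,(1-p)I/2}.$$
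The two outer factors are deterministic channels, and the left one sends $\omega_{I/2}$ to $\omega_{pI}$. We may therefore average the middle factor before taking norms. By (4.1), with $G_t'$ an independent copy of $G_t$,
$$\|\rho_t-\omega_{pI}\|_1^2\le\mathbf E\det(I+p_*^{-2}G_tG_t')-1=\sum_{k\ge1}p_*^{-2k}\operatorname{tr}\big[(\mathbf E\Lambda^kG_t)^2\big].$$

If $0\le X\le X'$, then $\operatorname{tr}X^2\le\operatorname{tr}X'^2$. So Proposition 3.1 bounds the last sum by
$$\det(I+p_*^{-2}\bar G_t^2)-1\le e^{r(t)^2/p_*^2}-1 .$$
Since $r(t)\to0$, this shows that $\rho_\infty=\omega_{pI}$, and (4.2) gives (c).

For the corollary, positivity gives $\bar G_{t+s}=e^{t\mathcal K}\bar G_s\le\|\bar G_s\|\,\bar G_t$. Hence $r(t+t_{\rm life})\le r(t)/e$. Since $r(t_\star)=1$, for integers $k\ge0$ we have $r(t_\star+kt_{\rm life})\le e^{-k}$. Likewise, $r(t_\star-kt_{\rm life})\ge e^k$ whenever this time is nonnegative. Now apply (a) and (c). ∎

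## 5. The boundary-driven XX chain

We first estimate $\bar G_t$, which gives the gap and the lower bound on the mixing time. We then show that $\mathbf E\|G_t\|_2^2$ decays essentially as fast as $\|\bar G_t\|_2^2$, so that Proposition 4.2 becomes sharp.

Constants may depend on the parameters of the chain and on $\theta$ below, but not on $n$, $t$ or $T$. Set
$$\mu_\theta=\frac{2\pi^2\theta^2}{\gamma n^2}.$$

### 5.1. Quadratic test matrices

**Lemma 5.1.** *Fix $\theta\in(0,2)\setminus\{1\}$. For large $n$ there is a Hermitian matrix $Q\le2I$ whose off-diagonal entries are $O(1/n)$ and vanish for $|x-y|>2$, such that:*

*(i) if $\theta<1$, then $Q\ge cI$ for some $c>0$, and $\mathcal K^*Q\le-\mu_\theta Q$;*

*(ii) if $\theta>1$, then $Q_{xx}\ge\frac12$ for at least $n/4$ sites, and $\mathcal K^*Q\ge-\mu_\theta Q$.*

*Proof.* For the chain, $\mathcal K^*R=i[h,R]-\gamma R_{\rm off}-\frac12\{\Gamma,R\}$, where $R_{\rm off}$ is the off-diagonal part of $R$. Let
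$$f_x=\cos\Big(\frac{\theta\pi}n\Big(x-\frac{n+1}2\Big)\Big),\qquad \alpha_x=\frac{f_{x+1}-f_x}\gamma,\qquad \beta_x=-\frac{\alpha_{x+1}-\alpha_x}\gamma .$$
Here $\alpha_x$ is defined for $1\le x\le n-1$ and $\beta_x$ for $1\le x\le n-2$; both are zero otherwise.

Define a Hermitian band matrix $R$ by $R_{x,x+1}=i\alpha_x$, $R_{x,x+2}=\beta_x$ and $R_{xx}=f_x$, except that
$$R_{11}=f_1-\tfrac12\kappa_L\alpha_1,\qquad R_{nn}=f_n+\tfrac12\kappa_R\alpha_{n-1}.$$
We use $[h,R]_{xy}=R_{x-1,y}+R_{x+1,y}-R_{x,y-1}-R_{x,y+1}$. The nonzero entries of $\mathcal K^*R$ on and above the diagonal are
$$\begin{aligned}
(\mathcal K^*R)_{xx}&=2(\alpha_x-\alpha_{x-1})-\Gamma_{xx}R_{xx},\\
(\mathcal K^*R)_{x,x+1}&=i(\beta_{x-1}-\beta_x),\\
(\mathcal K^*R)_{x,x+2}&=-\tfrac12(\Gamma_{xx}+\Gamma_{x+2,x+2})\beta_x,\\
(\mathcal K^*R)_{x,x+3}&=i(\beta_{x+1}-\beta_x).
\end{aligned}$$

For $1<x<n$, the first line equals $-\mu_\theta f_x+O(n^{-4})$. Consequently,
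$$\mathcal K^*R+\mu_\theta R=-\cos(\theta\pi/2)\,\Gamma+E,$$
where $E$ is a band matrix. Its entries $E_{11},E_{nn}$ are $O(n^{-1})$. Its other entries in rows and columns $1,n$ are $O(n^{-2})$, and all remaining entries are $O(n^{-3})$. Since $2n^{-2}|zz'|\le n^{-1}|z|^2+n^{-3}|z'|^2$, it follows that
$$\pm E\le C(n^{-1}\Gamma+n^{-3}I).$$

Now $\mathcal K^*I=-\Gamma$ and $\mu_\theta n^{-1/2}\gg n^{-3}$. So $Q=R-n^{-1/2}I$ satisfies the inequality in (i) when $\theta<1$, and $Q=R+n^{-1/2}I$ satisfies the one in (ii) when $\theta>1$. The other properties follow from $\|Q-\operatorname{diag}f\|\to0$. ∎

By positivity of the semigroup, $e^{t\mathcal K^*}Q\le e^{-\mu_\theta t}Q$ in case (i), and the reverse inequality holds in case (ii). Since $h$ and $\Gamma$ are real, $\bar G_t$ is the transpose of $e^{t\mathcal K^*}I$. Comparing $Q$ with $I$, we obtain, for all $t\ge0$,
$$\|\bar G_t\|\le Ce^{-\mu_\theta t}\quad(\theta<1),\qquad r(t)\ge c\sqrt n\,e^{-\mu_\theta t}\quad(1<\theta<2). \tag{5.1}$$

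### 5.2. Delocalization

The next estimate concerns times that do not grow with $n$.

**Lemma 5.2.** *For all integers $1\le T\le n$ and all deterministic $G\ge0$,*
$$\frac1T\int_T^{2T}\mathbf E\sum_x(W_sGW_s^*)_{xx}^2\,ds\le CT^{-1/9}\sum_{|x-y|\le18T}G_{xx}G_{yy}.$$

*Proof.* *Step 1: a gradient bound for two copies.* Fix a unit vector $v$, and let
$$\varrho_s=\mathbf E\big[(W_svv^*W_s^*)^{\otimes2}\big].$$
This is a matrix indexed by the grid $\{1,\dots,n\}^2$, of trace at most $1$. It solves
$$\dot\varrho=\mathcal M\varrho:=-i[H,\varrho]-\tfrac12\{\Gamma\otimes I+I\otimes\Gamma,\varrho\}-\nu\odot\varrho .$$
Here $H=h\otimes I+I\otimes h$ is the adjacency matrix of the grid, $\odot$ is the entrywise product, and
$$\nu(\mathbf x,\mathbf y)=\frac\gamma2\|e_{x_1}+e_{x_2}-e_{y_1}-e_{y_2}\|^2 .$$
Thus $\nu=0$ if $\mathbf y$ is $\mathbf x$ or its reversal, and $\gamma\le\nu\le4\gamma$ otherwise.

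Write $X^\circ$ for the part of a matrix $X$ on which $\nu>0$. Every solution of $\dot X=\mathcal MX$ satisfies
$$\frac d{ds}\|X\|_2^2\le-2\gamma\|X^\circ\|_2^2 .$$
Both $\varrho$ and $\dot\varrho$ are solutions, and $\mathcal M$ is bounded uniformly in $n$. Hence $\|\varrho_s\|_2$ is nonincreasing, and
$$\int_s^\infty\big(\|\varrho_u^\circ\|_2^2+\|\dot\varrho_u^\circ\|_2^2\big)du\le C\|\varrho_s\|_2^2 .$$

Let $q(\mathbf x)=\varrho(\mathbf x,\mathbf x)$ if $x_1\ne x_2$, and $q(\mathbf x)=\frac12\varrho(\mathbf x,\mathbf x)$ if $x_1=x_2$. The entries of $\varrho$ are unchanged when either index is reversed. So, for adjacent $\mathbf x,\mathbf y$,
$$[H,\varrho-\varrho^\circ](\mathbf x,\mathbf y)=c_{\mathbf x\mathbf y}\big(q(\mathbf y)-q(\mathbf x)\big),$$
where $c_{\mathbf x\mathbf y}=2$ if one of the two points has equal coordinates, and $c_{\mathbf x\mathbf y}=1$ otherwise.

Adjacent points have $\nu>0$. The equation for $\varrho$ therefore gives $\|\nabla q\|_2\le\|\dot\varrho^\circ\|_2+C\|\varrho^\circ\|_2$, and so
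$$\int_s^\infty\big(\|\varrho_u^\circ\|_2^2+\|\nabla q_u\|_2^2\big)du\le C\|\varrho_s\|_2^2. \tag{5.2}$$

*Step 2: one vector.* Let $\mathcal X$ be a set of grid points in distinct rows, and let $K\le n$. Compare the value of $q$ at each point with its average over $K$ consecutive sites of the same row, including that point. Since $q\ge0$ has total mass at most $1$,
$$\sum_{\mathbf x\in\mathcal X}q(\mathbf x)\le\frac1K+\sqrt{K|\mathcal X|}\,\|\nabla q\|_2. \tag{5.3}$$

By (5.2), some $s\le T$ satisfies $\|\varrho_s^\circ\|_2^2+\|\nabla q_s\|_2^2\le C/T$. Taking $|\mathcal X|=1$ and $K=\lceil T^{1/3}\rceil$ in (5.3) gives $\max q_s\le CT^{-1/3}$. Hence
$$\|\varrho_T\|_2^2\le\|\varrho_s\|_2^2\le\|\varrho_s^\circ\|_2^2+C\max q_s\le CT^{-1/3}.$$

By (5.2) again, the average of $\|\nabla q_s\|_2$ over $[T,2T]$ is at most $CT^{-2/3}$. Let $J$ be a set of at most $6T$ sites. Apply (5.3) with $\mathcal X=\{(x,x):x\in J\}$ and $K=\lceil T^{1/9}\rceil$ to get
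$$\frac1T\int_T^{2T}\mathbf E\sum_{x\in J}|(W_sv)_x|^4\,ds\le CT^{-1/9}. \tag{5.4}$$

*Step 3: localization.* Fix $y$, and let $F=\operatorname{diag}(e^{|x-y|})$. The noise and $\Gamma$ commute with $F$, and $\|F^{-1}[h,F^2]F^{-1}\|\le4\sinh1\le5$. Thus $\|FW_se_y\|^2\le e^{5s}$ almost surely, and
$$|(W_s)_{xy}|\le e^{5T-|x-y|},\qquad s\le2T .$$

Partition the sites into consecutive intervals $J$ of length $6T$, the last possibly shorter. Let $J'$ be the $6T$-neighborhood of $J$, and let $G_J$ be the compression of $G$ to $J'$. For $x\in J$, the triangle inequality for $\|G^{1/2}W_s^*e_x\|$ gives
$$(W_sGW_s^*)_{xx}^{1/2}\le(W_sG_JW_s^*)_{xx}^{1/2}+\sum_{y:|y-x|>6T}e^{5T-|x-y|}G_{yy}^{1/2}.$$
Raise this to the fourth power and sum over $x$. By Hölder's inequality, the last term contributes at most $Ce^{-4T}\sum_yG_{yy}^2$.

For the first term, write $G_J$ as $\operatorname{tr}G_J$ times a convex combination of rank-one projections. By Jensen's inequality and (5.4), its averaged contribution is at most $CT^{-1/9}\sum_J(\operatorname{tr}G_J)^2$. Each site belongs to at most three sets $J'$, and each $J'$ has diameter at most $18T$. The lemma follows. ∎

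### 5.3. The second moment of the hidden model

**Proposition 5.3.** *Fix $\theta\in(0,1)$ and an integer $T\ge1$. For all sufficiently large $n$ and all $t\ge0$,*
$$\mathbf E\|G_t\|_2^2\le Cn\Big(1+\frac{Tt}{n^2}\Big)\exp\Big(-2\mu_\theta t+CT^{-1/9}\frac t{n^2}\Big).$$

*Proof.* Take $Q$ from Lemma 5.1(i), and set
$$\psi(t)=\mathbf E\operatorname{tr}(QG_tQG_t),\qquad \iota(t)=\mathbf E\sum_x(G_t)_{xx}^2 .$$
Since $cI\le Q\le2I$, the quantity $\psi(t)$ is comparable to $\mathbf E\|G_t\|_2^2$.

The swap of tensor factors commutes with $W_t\otimes W_t$. So Itô's formula for $G_t\otimes G_t$ yields, with $D_x=i[P_x,Q]$,
$$\psi'(t)=2\,\mathbf E\operatorname{tr}\big((\mathcal K^*Q)\,G_tQG_t\big)+\gamma\sum_x\mathbf E\operatorname{tr}(D_xG_tD_xG_t).$$
The first term is at most $-2\mu_\theta\psi(t)$, because $G_tQG_t\ge0$. Each $D_x$ has norm $O(1/n)$ and is supported on $[x-2,x+2]$. Since $G_t\ge0$, we get
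$$\psi'(t)\le-2\mu_\theta\psi(t)+Cn^{-2}\iota(t). \tag{5.5}$$

Next, write $G_{xx}G_{yy}=|G_{xy}|^2+(G_{xx}G_{yy}-|G_{xy}|^2)$. For $x\ne y$, the bracket is a diagonal entry of $\Lambda^2G$, and for $x=y$ it vanishes. By Proposition 3.1 and (5.1), its mean for $G=G_t$ is at most $\|\bar G_t\|^2\le Ce^{-2\mu_\theta t}$.

The increment $W_{t,t+s}$ is independent of $G_t$ and has the law of $W_s$. Lemma 5.2 therefore gives
$$\frac1T\int_T^{2T}\iota(t+s)\,ds\le CT^{-1/9}\psi(t)+CTn\,e^{-2\mu_\theta t}. \tag{5.6}$$

Put $u(t)=e^{2\mu_\theta t}\psi(t)$, and take $n$ so large that $e^{4\mu_\theta T}\le2$ and $T\le n$. Using $\iota\le n$ on $[0,2T]$ and Fubini's theorem afterwards,
$$\int_0^te^{2\mu_\theta s}\iota(s)\,ds\le4Tn+2\int_0^te^{2\mu_\theta s}\,\frac1T\int_T^{2T}\iota(s+s')\,ds'\,ds .$$
Since $u(0)\le4n$, (5.5) and (5.6) imply
$$u(t)\le Cn+\frac C{n^2}\int_0^t\big(T^{-1/9}u(s)+Tn\big)\,ds .$$
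Grönwall's inequality concludes the proof. ∎

### 5.4. Proof of Theorem 1.5

By Theorem 1.1, $\mathcal K$ has a $(-\lambda)$-eigenvector $X$ with $0\le X\le I$ and $\|X\|=1$. Hence $e^{-\lambda t}\le\|\bar G_t\|$, and the first bound in (5.1) gives $\lambda\ge\mu_\theta$ for $\theta<1$. The second bound and Gelfand's formula give $\lambda\le\mu_\theta$ for $1<\theta<2$. Both hold for all large $n$, so
$$\operatorname{gap}(\mathcal L)=\lambda\sim\mu_1 .$$

Let $t_n=\log n/(2\mu_1)=\gamma n^2\log n/(4\pi^2)$, and fix $\delta\in(0,1)$.

*Lower bound.* Choose $\theta\in(1,2)$ with $\theta^2(1-\delta)<1$. By (5.1),
$$r((1-\delta)t_n)\ge c\,n^{(1-\theta^2(1-\delta))/2}\to\infty .$$
Theorem 1.3(a) gives $d((1-\delta)t_n)\to1$.

*Upper bound.* Choose $\theta<1$ with $\theta^2(1+\delta)>1$. At $t=(1+\delta)t_n$, Proposition 5.3 gives
$$\mathbf E\|G_t\|_2^2\le C(1+T\log n)\,n^{1-\theta^2(1+\delta)+CT^{-1/9}}.$$
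Fix $T$ so large that the exponent is negative. Proposition 4.2, with $p_*=\min\{p_L,p_R,1-p_L,1-p_R\}$, now gives $d((1+\delta)t_n)\to0$.

Since $d$ is nonincreasing and $\delta$ is arbitrary, $t_{\rm mix}(\varepsilon)\sim t_n$. ∎
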